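\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}

\begin{document}

\title{The scalar reduction of joint excursion probabilities\\ of continuous Gaussian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_k$ be jointly Gaussian fields with continuous paths on compact metric spaces. Under a nondegeneracy condition on the most likely way of reaching a high level, we prove that $\P\{\max X_1\ge u,\dots,\max X_k\ge u\}$ is asymptotically equal to an explicitly weighted excursion probability of a single real-valued Gaussian field. No smoothness, stationarity or local expansion of the covariance is assumed. For two centered unit-variance fields with maximal cross correlation $R\in(-1,1)$, no further condition is needed, and
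\[
\P\{\max X\ge u,\ \max Y\ge u\}\sim\frac{1+R}{u\sqrt{\pi(1-R)}}\,\P\{\max X+\max Y\ge 2u\},
\]
with relative error $O(u^{-1}\log u)$ for H\"older fields. As an application, we obtain explicit asymptotics for stationary fields with any number of rough and smooth components. This answers questions of Zhou and Xiao (2017).
\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian vector fields, joint excursion probability, exact asymptotics, Pickands constant, Laplace transform, multivariate Mat\'ern field.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 60G70.}

\section{Introduction}

The tail of the maximum of a real-valued Gaussian field can be computed precisely in a great variety of situations. The double sum method treats fields whose covariance has a power expansion \cite{Pit96}. The Euler characteristic and Rice methods treat smooth fields \cite{TTA05,AT07,AW09}. Some results hold for every continuous field \cite{Tal88,Lif94}. Much less is known about the joint excursion probability
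\begin{equation}\label{eq:P}
P(u)=\P\Big\{\max_{t\in T_1}X_1(t)\ge u,\ \dots,\ \max_{t\in T_k}X_k(t)\ge u\Big\}
\end{equation}
of several correlated fields. Its logarithmic asymptotics are available in general \cite{PS05,DKMR10}, but exact asymptotics have been obtained one class of covariances at a time. Ladneva and Piterbarg \cite{LP00}, Anshin \cite{Ans06}, Hashorva and Ji \cite{HJ14}, and D\c{e}bicki, Hashorva and Krystecki \cite{DHK20} studied particular pairs of processes. The double sum method was extended to vector-valued processes and fields in \cite{DHW20,IK24}, under matrix power expansions of the covariance; see \cite{ISN26} for recent work on path functionals.

Two papers are closest to the present one. Zhou and Xiao \cite{ZX17} found the asymptotics of \eqref{eq:P} for two rough, locally stationary fields with a smooth cross correlation. They asked what happens when one or both components have index $\alpha=2$, when the field is anisotropic or nonstationary, and when $k\ge3$. Cheng and Xiao \cite{CX23} proved that, for two smooth unit-variance fields on rectangles, the expected Euler characteristic approximates \eqref{eq:P} with a super-exponentially small error. Their approximation is a Kac--Rice integral, which is then evaluated case by case.

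We show that, to first order, \eqref{eq:P} needs no separate theory. At each point $p=(t_1,\dots,t_k)$, let $Z(p)$ be the linear combination of $X_1(t_1),\dots,X_k(t_k)$ that has least variance among those whose coefficients sum to one. When all components are binding, Theorem \ref{thm:main} states that
\[
P(u)\sim u^{1-k}\,\E\{\kappa(\tau);\ \max Z\ge u\}.
\]
Here the maximum is taken near the most likely points, $\tau$ is its location, and $\kappa$ is an explicit function of the mean and covariance at one point. The fields need only be continuous, and their means and variances may vary. Thus all the dependence on roughness, dimension and the shape of the set of most likely points is carried by one scalar field. In the setting of \cite{CX23} and \cite{ZX17}, $Z$ is simply the average of the two components, and the reduction holds with none of their regularity assumptions (Theorem \ref{thm:two}).

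Weighted sums such as $Z$ are a standard device for upper bounds; see \cite{DKMR10,DHW20,CX23}. What is new is that they give the exact asymptotics. We also borrow a likelihood ratio decomposition from Siegmund and Yakir \cite{SY00} and Dieker and Yakir \cite{DY14}, covering arguments in the spirit of Talagrand \cite{Tal88}, and a theorem of Lifshits \cite{Lif94}. The error we obtain is not super-exponential, so the approximation of \cite{CX23} remains more accurate where it applies. We do not treat exceedances that must occur at a common point, because our proof uses the freedom to move each $t_i$ separately.

Section \ref{sec:not} contains the assumptions and Section \ref{sec:main} the results. Section \ref{sec:plan} outlines the argument. Sections \ref{sec:small} and \ref{sec:ratio} estimate the negligible terms and the main term, and Section \ref{sec:proof} completes the proofs. Explicit formulas are derived in Section \ref{sec:ex}.

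\section{Notations and assumptions}\label{sec:not}

Let $T_1,\dots,T_k$ be compact metric spaces and let $\{X_i(t):t\in T_i,\ 1\le i\le k\}$ be jointly Gaussian. We always assume the following.
\begin{itemize}
\item[({\bf H}1)] Each $X_i$ has continuous sample paths.
\end{itemize}
Put $M_i=\max_{T_i}X_i$. Levels $b_iu+a_i$ with $b_i>0$ are covered by replacing $X_i$ with $(X_i-a_i)/b_i$. We write $\1$ for a vector of ones and $|\cdot|$ for the maximum norm. Inequalities between vectors are coordinatewise.

Let $\xi_i(t)=X_i(t)-\E X_i(t)$, and let $\mathcal H$ be the closed span of these variables in $L^2(\P)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $\zeta\in\mathcal H$, put $h_i^\zeta(t)=\langle\zeta,\xi_i(t)\rangle$. Define
\begin{equation}\label{eq:sigma}
\sigma=\max_{\|\zeta\|\le1}\ \min_{1\le i\le k}\ \max_{t\in T_i}h^\zeta_i(t).
\end{equation}
Since $\xi_i(T_i)$ is compact, $\zeta\mapsto h_i^\zeta\in C(T_i)$ is weakly continuous on the unit ball, so the maximum is attained. If $\sigma>0$, the set $\cD$ of maximizers is a weakly compact subset of the unit sphere, and hence is compact in norm. The functions $(u/\sigma)h^\zeta$, $\zeta\in\cD$, are the most likely shapes of the field on the event in \eqref{eq:P}. The \emph{binding} components of $\zeta\in\cD$ are those in
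\[
J(\zeta)=\{i:\max h^\zeta_i=\sigma\}.
\]
The remaining components exceed the level at no extra cost.

A \emph{configuration} is a family $p=(t_i)_{i\in J}$ with $t_i\in T_i$, where $J=J(p)$ is a nonempty subset of $\{1,\dots,k\}$. Configurations form a compact metric space, the disjoint union of the products $\prod_{i\in J}T_i$. Write $X(p)=(X_i(t_i))_{i\in J}$, and let $m(p)$, $\xi(p)$ and $\Sigma(p)$ be its mean, centered part and covariance matrix. When $\Sigma(p)$ is invertible, put
\[
\la(p)=\Sigma(p)^{-1}\1,\qquad \La(p)=\1^T\la(p).
\]
\begin{itemize}
\item[({\bf H}2)] $\sigma>0$. For every $\zeta\in\cD$ and $i\in J(\zeta)$, the function $h_i^\zeta$ has a single maximum point $t_i$. At the configuration $p(\zeta)=(t_i)_{i\in J(\zeta)}$, the matrix $\Sigma$ is invertible and $\la>0$.
\end{itemize}
This is the usual nondegeneracy condition for the problem \eqref{eq:sigma}: each binding constraint has one contact point and a positive multiplier. It places no restriction on the size or structure of the set
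\[
\cM=\{p(\zeta):\zeta\in\cD\}.
\]

Let $U$ be a compact neighborhood of $\cM$ on which $\Sigma$ is invertible and $\la>0$. Let $w(p)\in\R^{J(p)}$ be a continuous function on $U$ with $w(p)>0$ and $\1^Tw(p)=1$. Define the real-valued Gaussian field
\[
Z(p)=w(p)^TX(p),\qquad z(p)=Z(p)-\E Z(p),\qquad p\in U.
\]
We call $(U,w)$ \emph{admissible} if $\Var Z(p)\le\sigma^2$ on $U$, with equality exactly on $\cM$, and if for some constant $C$,
\begin{equation}\label{eq:adm}
|\Sigma(p)w(p)-\sigma^2\1|\le C\,(\sigma^2-\Var Z(p)),\qquad p\in U.
\end{equation}
The least variance weights always qualify.

\begin{proposition}\label{prop:M}
Assume $({\bf H}1)$ and $({\bf H}2)$.
\begin{itemize}
\item[(i)] If $\zeta\in\cD$ and $p=p(\zeta)$, then $\zeta=\sigma\la(p)^T\xi(p)$ and $\La(p)=\sigma^{-2}$.
\item[(ii)] The map $\zeta\mapsto p(\zeta)$ is a homeomorphism of $\cD$ onto $\cM$. In particular, $\cM$ is compact.
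\item[(iii)] For $w=\la/\La$, the pair $(U,w)$ is admissible for all sufficiently small $U$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Both $\zeta$ and $\zeta'=\sigma\la(p)^T\xi(p)$ have inner product $\sigma$ with each coordinate of $\xi(p)$. So $\zeta'$ is the projection of $\zeta$ on their span. Suppose $\zeta'\ne\zeta$. For small $a>0$, the vector $\zeta-a(\zeta-\zeta')$ has norm less than one, and all its maxima in \eqref{eq:sigma} are still at least $\sigma$. Normalizing it contradicts \eqref{eq:sigma}. Hence $\zeta=\zeta'$ and $1=\sigma^2\La(p)$.

(ii) The map is injective by (i). Let $\zeta_n\to\zeta$. Pass to a subsequence along which $p(\zeta_n)\to q=(s_i)_{i\in J'}$ and the probability vectors $\sigma^2\la(p(\zeta_n))$ converge. Then $J'\subset J(\zeta)$, each $s_i$ is the maximum point of $h_i^\zeta$, and $\zeta$ is a linear combination of the coordinates of $\xi(q)$. The representation in (i) is unique and has no zero coefficient. Thus $J'=J(\zeta)$ and $q=p(\zeta)$.

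(iii) We have $\Sigma(p)w(p)=\|z(p)\|^2\1$, so \eqref{eq:adm} follows once $\|z(p)\|\le\sigma$. Put $\zeta=z(p)/\|z(p)\|$, so that $h_i^\zeta(t_i)=\|z(p)\|$ for $i\in J(p)$. By (i) and continuity, if $U$ is small then $\max h_j^\zeta>\sigma$ for all $j\notin J(p)$. Now \eqref{eq:sigma} gives $\|z(p)\|\le\sigma$. Equality holds on $\cM$ by (i). Conversely, if equality holds, then $\zeta\in\cD$, $J(\zeta)\subset J(p)$, and $t_i$ is the maximum point of $h_i^\zeta$ for $i\in J(\zeta)$. Comparing coefficients with (i) gives $p=p(\zeta)$.
\end{proof}

\section{Main results}\label{sec:main}

For $p\in U$, with $n=|J(p)|$ and the argument $p$ omitted on the right, define
\begin{equation}\label{eq:kappa}
\kappa(p)=\frac{\La^{1/2}}{(2\pi)^{(n-1)/2}(\det\Sigma)^{1/2}\prod_{i\in J}\la_i}\,
\exp\Big\{-\frac12\Big(m^T\Sigma^{-1}m-\frac{(\la^Tm)^2}{\La}\Big)\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
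Assume $({\bf H}1)$ and $({\bf H}2)$, and let $(U,w)$ be admissible. Let $S=\max_UZ$, and let $\tau$ be a measurable choice of a point where this maximum is attained. Then, as $u\to\infty$,
\begin{equation}\label{eq:main}
P(u)=(1+o(1))\,\E\big\{\kappa(\tau)\,u^{1-|J(\tau)|};\ S\ge u\big\}.
\end{equation}
In particular, if $\kappa$ and $n=|J|$ are constant on $\cM$, then $P(u)\sim\kappa\,u^{1-n}\,\P\{S\ge u\}$.
\end{theorem}

In many models, all covariances attain their maxima at a common point. Then $({\bf H}2)$ need not be checked and the weights can be taken constant.

\begin{theorem}\label{thm:common}
Let $X_1,\dots,X_k$ be centered and satisfy $({\bf H}1)$. Put
\[
\Sigma_*=\Big(\max_{t\in T_i,\,s\in T_j}\E\{X_i(t)X_j(s)\}\Big)_{1\le i,j\le k}.
\]
Suppose that $\Sigma(p)=\Sigma_*$ for some $p\in\prod_{i=1}^kT_i$, that $\Sigma_*$ is invertible, and that $\la=\Sigma_*^{-1}\1>0$. Let $\La=\1^T\la$, and let $\kappa_*$ be given by \eqref{eq:kappa} with $\Sigma=\Sigma_*$ and $m=0$. Then, as $u\to\infty$,
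\begin{equation}\label{eq:common}
P(u)=(1+o(1))\,\kappa_*\,u^{1-k}\,\P\Big\{\sum_{i=1}^k\la_iM_i\ge\La u\Big\}
\end{equation}
and
\begin{equation}\label{eq:laplace}
P(u)\sim\Psi_*(u)\,\E\exp\Big\{u\sum_{i=1}^k\la_iM_i-\frac{\La u^2}2\Big\},\quad
\Psi_*(u)=\frac{e^{-\La u^2/2}}{(2\pi)^{k/2}(\det\Sigma_*)^{1/2}u^k\prod_i\la_i}.
\end{equation}
If, moreover, $T_i\subset\R^N$ and $\|X_i(t)-X_i(s)\|\le C|t-s|^\gamma$ for some $C,\gamma>0$ and all $i$, then the term $o(1)$ in \eqref{eq:common} is $O(u^{-1}\log u)$.
\end{theorem}

For two unit-variance components, the hypotheses reduce to a bound on the correlation.

\begin{theorem}\label{thm:two}
Let $X$ and $Y$ be centered, unit-variance, jointly Gaussian fields with continuous paths on compact metric spaces. Suppose that $R=\max_{t,s}\E\{X(t)Y(s)\}\in(-1,1)$. Then, as $u\to\infty$,
\[
\P\{\max X\ge u,\ \max Y\ge u\}=(1+o(1))\,\frac{1+R}{u\sqrt{\pi(1-R)}}\,\P\Big\{\max_{t,s}\,[X(t)+Y(s)]\ge2u\Big\}.
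\]
Under the H\"older condition of Theorem \ref{thm:common}, the term $o(1)$ is $O(u^{-1}\log u)$.
\end{theorem}

\section{Plan of the proofs}\label{sec:plan}

Fix $p$ near $\cM$ and regress all the fields on $x=X(p)$. Given the residual, the joint event is nearly an orthant in the variable $x$. The event $\{S\ge u\}$ is nearly a half-space whose boundary passes through the corner of that orthant. The corner depends on the residual in a complicated way, but the ratio of the Gaussian measures of the two sets does not, to first order. For this to work, the boundary of the half-space must be flat to within $o(1/u)$ over distances of order one. Lemma \ref{lem:key} provides this accuracy. We choose $p$ by a partition of unity, so no double sum appears.

We now fix the notation for Sections \ref{sec:small}--\ref{sec:proof}. Divide the fields and the level by $\sigma$, and then subtract one constant from all of them, so that
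\[
\sigma=1,\qquad \max_{p\in\cM}\E Z(p)=0.
\]
The first operation leaves $\kappa(p)u^{1-|J(p)|}$ unchanged, and the second multiplies it by $1+O(1/u)$. Put
\[
E=\{\min_iM_i\ge u\},\qquad F=\{S\ge u\},\qquad \psi=\kappa(\tau)u^{1-|J(\tau)|}.
\]
The letters $C,c$ denote positive constants that do not depend on $u$. All estimates hold for large $u$, uniformly in the other variables.

For $p,q\in U$, define $g(p)=1-\Var Z(p)$ and
\begin{equation}\label{eq:D}
D(p,q)=1-\langle z(p),z(q)\rangle=\tfrac12\big(g(p)+g(q)+\|z(p)-z(q)\|^2\big).
\end{equation}
By \eqref{eq:adm},
\begin{equation}\label{eq:law}
\la(p)=w(p)+O(g(p)).
\end{equation}
Hence $z(p(\zeta))=\zeta$ for $\zeta\in\cD$, and $D(p,q)=0$ if and only if $p=q\in\cM$. By compactness, $p$ and $q$ are close to a common point of $\cM$ whenever $D(p,q)$ is small. Fix $\delta_0>0$ such that, if $D(p,q)\le\delta_0^2$, then $J(p)=J(q)$ and every configuration obtained by mixing the coordinates of $p$ and $q$ lies in $U$.

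For $\delta\le\delta_0$, let
\[
\omega(\delta)=\E\max_{D(p,q)\le\delta^2}\big\{|X(p)-X(q)|+|w(p)-w(q)|+(\E Z(p))^+\big\},
\]
and let $\omega(\delta)=1+\omega(\delta_0)$ for $\delta>\delta_0$. By dominated convergence, $\omega(\delta)\to0$ as $\delta\to0$. Directly from the definition,
\begin{equation}\label{eq:om1}
\E\max_{D(p,q)\le\delta^2}|Z(p)-Z(q)|\le C\omega(\delta),\qquad \max_{g(p)\le\delta^2}\E Z(p)\le C\omega(\delta).
\end{equation}
Also, if $p=(t_i)$ and $q=(s_i)$ satisfy $D(p,q)\le\delta^2\le\delta_0^2$, then
\begin{equation}\label{eq:om2}
|w(p)-w(q)|+|m(p)-m(q)|+\max_i\|\xi_i(t_i)-\xi_i(s_i)\|\le C\omega(\delta).
\end{equation}

Let $\mathfrak n(\delta)$ be the largest size of a subset of $U$ that is $\delta$-separated for $\|z(p)-z(q)\|$. For every $a>0$, continuity allows us to cover $U$ by finitely many sets on each of which $\E\sup z\le a$. Sudakov's inequality \cite{LT91}, applied on each set, gives $\log\mathfrak n(\delta)=o(\delta^{-2})$.

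Call a positive function $\ep=\ep(u)\to0$ a \emph{scale} if, with $\eta=2^{-13}\ep$,
\begin{equation}\label{eq:scale}
\sup_{\delta>0}\frac{\omega(\delta)}{\ep+u\delta^2}\to0,\qquad
\log u+\log\mathfrak n\big(\sqrt{\eta/(4u)}\big)=o(u\ep).
\end{equation}
Both relations hold when $\ep$ is any positive constant, so scales exist by a diagonal argument. We fix a scale and prove \eqref{eq:main} with relative error $O(\ep)$. Note that $1/u=o(\ep)$.

A quantity is \emph{negligible} if it is $O(e^{-cu\ep}\P(F))$ for some $c>0$. Multiplication by $e^{o(u\ep)}$, and in particular by a power of $u$, preserves this property. Since $\P(F)\ge cu^{-1}e^{-u^2/2}$, every quantity of order $e^{-u^2/2-cu\ep}$ is negligible.

We repeatedly use Gaussian concentration \cite{LT91}. If $W$ is a bounded separable Gaussian field, not necessarily centered, with variances at most $v$, then
\begin{equation}\label{eq:conc}
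\P\{\sup W\ge\E\sup W+r\}\le e^{-r^2/(2v)},\qquad r\ge0.
\end{equation}
The same bound holds with $|W|$ in place of $W$.

\section{Estimation of the negligible terms}\label{sec:small}

\subsection{An auxiliary result on covariances}

The Cauchy--Schwarz inequality bounds the left side of \eqref{eq:key} below by $C\sqrt{D(p,q)}$. The product structure of the parameter set removes the square root.

\begin{lemma}\label{lem:key}
For all $p=(t_i)_{i\in J}$ and $q$ in $U$,
\begin{equation}\label{eq:key}
\max_{i\in J}|\langle\xi_i(t_i),z(q)\rangle-1|\le CD(p,q).
\end{equation}
Consequently, the regression coefficient $\beta(q)=\Sigma(p)^{-1}\Cov(X(p),Z(q))$ satisfies
\begin{equation}\label{eq:beta}
|\beta(q)-w(p)|\le CD(p,q),\qquad \beta(q)^T\1=1-D(p,q)+O(g(p)).
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D(p,q)$ and $b_i=\langle\xi_i(t_i),z(q)\rangle-1$. The $b_i$ are bounded, so we may assume $D\le\delta_0^2$. Let $q'\in U$ be obtained from $q$ by replacing its $i$th coordinate with $t_i$. Since $\|z(q')\|$ and $\|z(q)\|$ are at most one, \eqref{eq:adm} gives
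\[
0\ge\langle z(q'),z(q)\rangle-1=w_i(q')b_i+\sum_{j\ne i}w_j(q')\big[(\Sigma(q)w(q))_j-1\big]\ge w_i(q')b_i-Cg(q).
\]
The weights are bounded below and $g(q)\le2D$, so $b_i\le CD$ for every $i$. On the other hand, $\sum_iw_i(p)b_i=-D$. Hence $b_i\ge-CD$ as well, which proves \eqref{eq:key}.

It follows that $\beta(q)=\la(p)+O(D)$. Also $\beta(q)^T\1=\la(p)^T\Cov(X(p),Z(q))$. Both parts of \eqref{eq:beta} now follow from \eqref{eq:law} and $g(p)\le2D$.
\end{proof}

\subsection{Localization and discretization}

\begin{lemma}\label{lem:EF}
$\P(E\setminus F)$ is negligible.
\end{lemma}

\begin{proof}
The family $X/u$ satisfies the large deviation principle in $\prod_iC(T_i)$ with speed $u^2$. The rate function is good; it equals $\|\zeta\|^2/2$ at $h^\zeta$ and is infinite elsewhere \cite[Section 3.4]{DS89}. The mean has no effect, since $\E X/u\to0$ uniformly.

Let $\mathcal F$ be the set of $f$ with $\min_i\max f_i\ge1$ and $w(q)^Tf(q)<1$ for all $q\in U$. Suppose $f$ is close to $h^\zeta$ for some $\zeta\in\cD$. By $({\bf H}2)$, maximum points of $f_i$, $i\in J(\zeta)$, form a configuration in $U$, and so $f\notin\mathcal F$. Therefore every $h^\zeta$ in the closure of $\mathcal F$ has $\|\zeta\|>1$. A good rate function attains its infimum on a closed set. Hence $\P(E\setminus F)=\P\{X/u\in\mathcal F\}\le e^{-(1+c)u^2/2}$.
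\end{proof}

\begin{lemma}\label{lem:net}
Let $U_0=\{p\in U:g(p)\le\eta/u\}$. There is a finite set $\cN\subset U_0$ with $\log|\cN|=o(u\ep)$ such that
\[
\P\Big\{\sup_{U\setminus U_0}Z\ge u\Big\}\qquad\text{and}\qquad\P\Big\{S\ge u,\ \max_{\cN}Z<u-\eta\Big\}
\]
are negligible.
\end{lemma}

\begin{proof}
For $j\ge1$, let $U_j=\{p\in U:2^{j-1}\eta/u<g(p)\le2^j\eta/u\}$. Only $O(\log u)$ of these sets are nonempty. Put $\delta^2=\eta/(4u)$. In each $U_j$, $j\ge0$, choose a maximal $\delta$-separated set, and let $\cN$ be the set chosen in $U_0$. The \emph{cell} of a chosen point $p\in U_j$ consists of the $q\in U_j$ with $\|z(q)-z(p)\|\le\delta$. The cells cover $U$, and there are $e^{o(u\ep)}$ of them. On such a cell $D(p,q)\le2^{j+1}\eta/u$. So \eqref{eq:om1} and \eqref{eq:scale} give
\begin{equation}\label{eq:cell}
(\E Z(p))^++\E\sup_{q\in\rm cell}|Z(q)-Z(p)|=o(2^j\eta).
\end{equation}

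Let $j\ge1$ and $b=2^{j-1}\eta$, so that $\eta\le b<u$. The variance on the cell is at most $1-b/u$. By \eqref{eq:conc}, the probability that $Z$ reaches $u$ there is at most
\[
\exp\Big\{-\frac{(u-o(b))^2}{2(1-b/u)}\Big\}\le e^{-u^2/2-ub/4}\le e^{-u^2/2-u\eta/4}.
\]
Summing over cells proves the first assertion.

Let $j=0$. If $Z(q)\ge u$ and $Z(p)<u-\eta$, then $2Z(q)-Z(p)\ge u+\eta$. On the cell of $p$,
\[
\Var(2Z(q)-Z(p))=2\Var Z(q)-\Var Z(p)+2\|z(q)-z(p)\|^2\le1+\frac{3\eta}{2u}.
\]
By \eqref{eq:cell} and \eqref{eq:conc}, the probability that this happens for some $q$ in the cell is at most
\[
\exp\Big\{-\frac{(u+\eta-o(\eta))^2}{2(1+3\eta/(2u))}\Big\}\le e^{-u^2/2-u\eta/5}.
\]
Summing over $p\in\cN$ and using the first assertion proves the second.
\end{proof}

Our partition of unity is
\[
\pi_p=\frac{e^{uZ(p)}}{\sum_{q\in\cN}e^{uZ(q)}},\qquad p\in\cN.
\]

\subsection{The residual field}

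Fix $p\in\cN$. For $1\le i\le k$, $t\in T_i$ and $q\in U$, write
\[
X_i(t)=\beta_i(t)^TX(p)+Y_i(t),\qquad Z(q)=\beta(q)^TX(p)+Y(q),
\]
where $\beta_i(t)=\Sigma(p)^{-1}\Cov(X(p),X_i(t))$. The residual $Y$ need not be centered, but it is independent of $X(p)$. Define
\begin{align*}
G_p&=\Big\{\max_{i,t}|Y_i(t)|\le u^{2/3},\ \ |Y(q)|\le\ep+\tfrac14uD(p,q)\ \text{ for all }q\in U\Big\},\\
B&=\{x\in\R^{J(p)}:|x-u\1|\le u^{2/3}\},\qquad G_p'=G_p\cap\{X(p)\in B\}.
\end{align*}

\begin{lemma}\label{lem:bad}
$\sum_{p\in\cN}\E\{\pi_p;\ F\setminus G'_p\}$ is negligible.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Gc}
\P(G_p^c)\le e^{-4u\eta}.
\end{equation}
By \eqref{eq:conc}, the first condition in $G_p$ fails with probability at most $e^{-cu^{4/3}}$. For the second, note that
\[
Y(q)=Z(q)-Z(p)-(\beta(q)-w(p))^TX(p),\qquad \Var Y(q)\le\|z(q)-z(p)\|^2\le2D(p,q).
\]
For $j\ge0$, consider the set of $q$ with $2^{j-1}\ep<uD(p,q)\le2^j\ep$, omitting the lower bound when $j=0$. On this set, $\E\sup|Y|=o(2^j\ep)$ by \eqref{eq:om1}, \eqref{eq:beta} and \eqref{eq:scale}. The variance is at most $2^{j+1}\ep/u$, and the threshold in $G_p$ is at least $2^{j-3}\ep$. By \eqref{eq:conc} with $r=2^{j-4}\ep$, the threshold is exceeded with probability at most $\exp\{-2^{j-10}u\ep\}$. Summing over $j$ gives \eqref{eq:Gc}, because $4\eta=2^{-11}\ep$.

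Now we split the sum in the lemma. The event $\{\max_\cN Z<u-\eta\}$ contributes a negligible amount, by Lemma \ref{lem:net} and $\sum_p\pi_p=1$. The events $\{\pi_p\le e^{-u\eta}\}$ contribute at most $|\cN|e^{-u\eta}\P(F)$, which is negligible. Outside these events, $Z(p)\ge\max_\cN Z-\eta\ge u-2\eta$. It therefore suffices to bound $\P(\{Z(p)\ge u-2\eta\}\setminus G_p')$ by $Ce^{-u^2/2-u\eta}$.

Since $\E Z(p)\le\eta$ and $G_p$ is independent of $X(p)$, \eqref{eq:Gc} gives
\[
\P\{Z(p)\ge u-2\eta,\ G_p^c\}\le e^{-(u-3\eta)^2/2-4u\eta}\le e^{-u^2/2-u\eta}.
\]
Next, suppose that $x=u\1+y\notin B$ and $w(p)^Tx\ge u-2\eta$. Omitting the argument $p$ and using \eqref{eq:law}, we have
\[
\tfrac12(x-m)^T\Sigma^{-1}(x-m)=\tfrac12\La u^2+u\la^T(y-m)+\tfrac12(y-m)^T\Sigma^{-1}(y-m)\ge\tfrac12u^2-Cu+c|y|^2.
\]
Since $|y|>u^{2/3}$, integration gives $\P\{Z(p)\ge u-2\eta,\ X(p)\notin B\}\le e^{-u^2/2-cu^{4/3}}$.
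\end{proof}

\section{Estimation of the ratio between the joint and scalar probabilities}\label{sec:ratio}

\begin{proposition}\label{prop:ratio}
Uniformly in $p\in\cN$,
\[
\E\{\pi_p;\ E\cap F\cap G_p'\}=(1+O(\ep))\,\E\{\pi_p\psi;\ F\cap G'_p\}.
\]
\end{proposition}

\begin{proof}
Write $p=(t_i)_{i\in J}$ and $n=|J|$, and omit $p$ from $w,\la,\La,m,\Sigma$. Fix a realization of $Y$ in $G_p$. A superscript $x$ denotes the value of a random quantity when $X(p)=x$. Thus $X_i^x(t_i)=x_i$ for $i\in J$, and $Z^x(p)=w^Tx$. Recall that $g(p)\le\ep/u$.

\medskip\noindent\textbf{Step 1: the scalar field.} For $x\in B$ and $q\in U$, \eqref{eq:beta} gives
\begin{equation}\label{eq:drift}
Z^x(q)-w^Tx=Y(q)+(\beta(q)-w)^T(x-u\1)+u(\beta(q)^T\1-1)\le C_1\ep-\tfrac12uD(p,q)
\end{equation}
for a constant $C_1$. Let
\[
U'=\{q\in U:uD(p,q)\le2(C_1+1)\ep\}.
\]
The left side of \eqref{eq:drift} vanishes at $q=p\in U'$ and is at most $-\ep$ outside $U'$. So all maximum points of $Z^x$ lie in $U'$. For $q\in U'$, we have $J(q)=J$. Moreover, \eqref{eq:om2} and \eqref{eq:scale} show that $m(q)$ and $\Sigma(q)$ are within $O(\ep)$ of $m$ and $\Sigma$. Hence
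\begin{equation}\label{eq:psi}
\psi=(1+O(\ep))\,\kappa(p)u^{1-n}\qquad\text{on }G_p'.
\end{equation}

For $q\in U'$, the function $x\mapsto Z^x(q)-w^Tx$ has Lipschitz constant $O(\ep/u)$, by \eqref{eq:beta}. Together with \eqref{eq:law}, this gives
\begin{equation}\label{eq:S}
|S^x-S^{x'}-\la^T(x-x')|\le C\ep|x-x'|/u,\qquad x,x'\in B.
\end{equation}
In the sum $1/\pi_p^x=\sum_{q\in\cN}\exp\{u(Z^x(q)-w^Tx)\}$, the term $q=p$ equals one. The terms with $q\notin U'$ add up to at most $|\cN|e^{-u\ep}=O(\ep)$. The same Lipschitz bound therefore yields
\begin{equation}\label{eq:pi}
|\log\pi_p^x-\log\pi_p^{x'}|\le C\ep(1+|x-x'|),\qquad x,x'\in B.
\end{equation}

\medskip\noindent\textbf{Step 2: the components.} By \eqref{eq:law} and the definition of $G_p$,
\[
X_i^x(t)/u=h_i^{z(p)}(t)+O(u^{-1/3}),\qquad x\in B,\ t\in T_i,\ 1\le i\le k.
\]
As $u\to\infty$, every sequence of points $p\in\cN$ has a subsequence converging to some $p(\zeta)$, $\zeta\in\cD$. Along it, $X^x/u\to h^\zeta$ uniformly. By $({\bf H}2)$, the following statements therefore hold uniformly:
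\begin{itemize}
\item $M_j^x>u$ for $j\notin J$;
\item for $i\in J$, all maximum points of $X_i^x$ are within distance $o(1)$ of $t_i$.
\end{itemize}
In particular, configurations formed from these maximum points and the $t_i$ lie in $U$. It follows that $E\cap G_p'\subset F$.

For $i\in J$, put $\Delta_i(x)=M_i^x-x_i\ge0$. If $t$ is a maximum point of $X_i^x$, then
\begin{equation}\label{eq:Lip}
\Delta_i(x)-\Delta_i(x')\le(\beta_i(t)-\beta_i(t_i))^T(x-x')\le C\|\xi_i(t)-\xi_i(t_i)\|\,|x-x'|.
\end{equation}
So $\Delta=(\Delta_i)_{i\in J}$ has Lipschitz constant $o(1)$ on $B$.

We need a sharper bound on $B_1=\{x:|x-u\1|\le1\}$. Let $x\in B_1$, and let $q$ be obtained from $p$ by replacing $t_i$ with a maximum point $t$ of $X_i^x$. Then $Z^x(q)=w(q)^Tx+w_i(q)\Delta_i(x)$, and $D=D(p,q)=o(1)$. Both $w(q)$ and $w$ sum to one. Hence \eqref{eq:drift}, \eqref{eq:om2} and \eqref{eq:scale} give
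\begin{align*}
0\le w_i(q)\Delta_i(x)&=Z^x(q)-w^Tx-(w(q)-w)^T(x-u\1)\\
&\le C_1\ep-\tfrac12uD+C\omega(\sqrt D)\le(C_1+1)\ep-\tfrac14uD.
\end{align*}
Thus $\Delta_i(x)=O(\ep)$ and $D=O(\ep/u)$. By \eqref{eq:om2}, \eqref{eq:scale} and \eqref{eq:Lip}, $\Delta$ has Lipschitz constant $O(\ep)$ on $B_1$.

The map $x\mapsto u\1-\Delta(x)$ is therefore a contraction of $B_1$. Its fixed point $x^*$ satisfies
\begin{equation}\label{eq:star}
x^*=u\1+O(\ep),\qquad M_i^{x^*}=u\ \ (i\in J),\qquad S^{x^*}=u.
\end{equation}
To see the last equality, note that $Z^{x^*}(q)\le u$ for $q\in U'$, since $J(q)=J$ and the weights are positive. Equality is attained in $U$, at a configuration of maximum points of the $X_i^{x^*}$.

Let $f$ be the density of $X(p)$, and write $x=x^*+y$. We have $\Sigma^{-1}x^*=u\la+O(\ep)$. So \eqref{eq:pi} gives, for $x\in B$,
\begin{equation}\label{eq:dens}
\pi_p^xf(x)=K\,f(y)\exp\{-u\la^Ty+O(\ep)(1+|y|)\},\qquad K=\pi_p^{x^*}f(x^*)/f(0).
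\end{equation}
Let $I_E$ and $I_F$ be the integrals of \eqref{eq:dens} over those $x\in B$ for which $E$ and $F$ occur, respectively.

\medskip\noindent\textbf{Step 3: the integral $I_E$.} By \eqref{eq:star}, $E$ occurs if and only if $y+\Delta(x)-\Delta(x^*)\ge0$. This forces $\min_iy_i\ge-o(1)|y|$, and hence $\la^Ty\ge c|y|$. So the region $|y|>1/2$ contributes $O(Ke^{-cu})$.

For $|y|\le1/2$, we have $x\in B_1$ and $f(y)=f(0)e^{O(|y|)}$. Substitute $y=v/u$. The integrand becomes
\[
Kf(0)u^{-n}\exp\{-\la^Tv+O(\ep)(1+|v|)\}.
\]
The domain of integration contains $\{|v|\le u/2,\ \min_iv_i\ge C\ep|v|\}$ and is contained in $\{\min_iv_i\ge-C\ep|v|\}$. On the larger set, $\la^Tv\ge c|v|$. Both sets differ from the positive orthant by a set of measure $O(\ep)$ for $(1+|v|)e^{-c|v|/2}dv$. Consequently,
\begin{equation}\label{eq:IE}
I_E=(1+O(\ep))\,\frac{Kf(0)}{u^n\prod_i\la_i}.
\end{equation}

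\medskip\noindent\textbf{Step 4: the integral $I_F$.} The variables $\la^TX(p)$ and $V=X(p)-\La^{-1}(\la^TX(p))\1$ are independent. Let $f_1$ be the density of the first, which is normal with mean $\la^Tm$ and variance $\La$. Write $y=v+s\1/(u\La)$ with $s=u\la^Ty$. Then
\[
f(y)\,dy=u^{-1}f_1(s/u)\,ds\ \P\{V\in dv\}.
\]
By \eqref{eq:S} and \eqref{eq:star}, $F$ occurs if $s\ge C\ep|v|$, and it does not occur if $s<-C\ep|v|$. Also $f_1(r)\le f_1(0)e^{C|r|}$ for all $r$, and $f_1(r)\ge f_1(0)e^{-C|r|}$ for $|r|\le1$. Hence $uI_F/(Kf_1(0))$ lies between
\[
\E\Big\{\int_{C\ep|V|}^ue^{-s-C\ep(1+s+|V|)}ds;\ |V|\le\sqrt u\Big\}
\quad\text{and}\quad
\E\int_{-C\ep|V|}^\infty e^{-s+C\ep(1+|s|+|V|)}ds.
\]
The Gaussian vector $V$ has bounded mean and covariance, so both expressions are $1+O(\ep)$. Thus
\begin{equation}\label{eq:IF}
I_F=(1+O(\ep))\,Kf_1(0)/u.
\end{equation}

The factor $K$ cancels in the ratio of \eqref{eq:IE} and \eqref{eq:IF}. By \eqref{eq:kappa}, $f(0)/(f_1(0)\prod_i\la_i)=\kappa(p)$. So $I_E=(1+O(\ep))\kappa(p)u^{1-n}I_F$, uniformly over realizations of $Y$ in $G_p$. Integrating over $Y$, and using \eqref{eq:psi} and $E\cap G_p'\subset F$, completes the proof.
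\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\sum_p\pi_p=1$ and $cu^{1-k}\le\psi\le C$. By Lemmas \ref{lem:EF} and \ref{lem:bad}, the differences
\[
\P(E)-\sum_{p\in\cN}\E\{\pi_p;E\cap F\cap G_p'\}\qquad\text{and}\qquad
\E\{\psi;F\}-\sum_{p\in\cN}\E\{\pi_p\psi;F\cap G_p'\}
\]
are negligible. In particular, they are $O(\ep)\E\{\psi;F\}$. Proposition \ref{prop:ratio} now gives
\begin{equation}\label{eq:quant}
P(u)=(1+O(\ep))\,\E\{\psi;F\}.
\end{equation}
For the last assertion, $\P\{F,\ \tau\notin U_0\}$ is negligible by Lemma \ref{lem:net}. The sets $U_0$ shrink to $\cM$, and $\kappa$ and $|J|$ are continuous on $U$.
\end{proof}

Formula \eqref{eq:laplace} uses the following special case of a theorem of Lifshits \cite{Lif94}. We include a proof for completeness.

\begin{lemma}\label{lem:lif}
Let $S$ be the maximum of a centered continuous Gaussian field on a compact metric space, with maximal variance one. Then $\E e^{uS}\sim\sqrt{2\pi}\,u\,e^{u^2}\P\{S\ge u\}$ as $u\to\infty$.
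\end{lemma}

\begin{proof}
For large $r$, write $\P\{S>r\}=\bar\Phi(r-a(r))$, where $\bar\Phi$ is the standard normal tail. Then $a\ge0$. Ehrhard's inequality \cite{Ehr83} implies that $r-a(r)$ is concave, so $a$ is convex and $S$ has no large atoms. For any $\theta>0$, cover the space by finitely many sets with expected supremum at most $\theta$. Then \eqref{eq:conc} shows that $\limsup a(r)\le\theta$. Thus $a$ decreases to zero.

By convexity, $a$ has Lipschitz constant at most $4a(u/4)/u=o(1/u)$ on $[u/2,\infty)$. Hence, uniformly in $y\ge-u/2$,
\[
\frac{\P\{S>u+y\}}{\P\{S>u\}}=(1+o(1))\,\frac u{u+y}\,\exp\Big\{-uy-\frac{y^2}2+o(|y|+y^2)\Big\}.
\]
Insert this in $\E e^{uS}=ue^{u^2}\int e^{uy}\P\{S>u+y\}dy$ and apply dominated convergence. The range $y<-u/2$ contributes at most $e^{3u^2/8+Cu}$, by \eqref{eq:conc}, whereas $\E e^{uS}\ge e^{u^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
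Identify points $t,s\in T_i$ for which $X_i(t)=X_i(s)$ almost surely. Consideration of a countable dense set of such pairs shows that $X_i$ is continuous on the compact quotient. After scaling, we may assume $\La=1$.

Take the constant weights $w=\la$ on $\prod_iT_i$. The matrix $\Sigma_*-\Sigma(p)$ has nonnegative entries, and
\[
g(p)=1-\Var Z(p)=\la^T(\Sigma_*-\Sigma(p))\la.
\]
Hence $g\ge0$, and every entry of $\Sigma_*-\Sigma(p)$ is $O(g(p))$.

Let $\|\zeta\|\le1$, and let $p$ consist of maximum points of the $h_i^\zeta$. Then
\[
\min_i\max h_i^\zeta\le\langle\zeta,z(p)\rangle\le1.
\]
Equality throughout forces $\Sigma(p)=\Sigma_*$ and $\zeta=z(p)$. Conversely, let $\Sigma(p)=\Sigma_*$ with $p=(t_i)$. Then $h_i^{z(p)}(t)\le(\Sigma_*\la)_i=1$, with equality at $t=t_i$. Equality at $t$ requires $\langle\xi_i(t),\xi_i(t_i)\rangle=(\Sigma_*)_{ii}$, and so $t=t_i$. Therefore $\sigma=1$, condition $({\bf H}2)$ holds, and $\cM=\{p:\Sigma(p)=\Sigma_*\}$. The bound on $\Sigma_*-\Sigma(p)$ shows that $(U,w)$ is admissible for small $U$. It also shows that $\kappa=(1+O(\ep))\kappa_*$ on $U_0$.

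The maximum of $Z$ on the whole product is $\sum_i\la_iM_i$. Outside $U$, the variance of $Z$ is bounded away from one, so this region contributes a negligible amount by \eqref{eq:conc}. Now \eqref{eq:quant} and Lemma \ref{lem:net} give \eqref{eq:common}, with error $O(\ep)$ for every scale $\ep$. Formula \eqref{eq:laplace} follows from Lemma \ref{lem:lif}.

Finally, assume the H\"older condition. For $p=(t_i)$ and $q=(s_i)$,
\[
D(p,q)=\sum_{i,j}\la_i\la_j\big[(\Sigma_*)_{ij}-\langle\xi_i(t_i),\xi_j(s_j)\rangle\big]\ge\frac12\sum_i\la_i^2\|\xi_i(t_i)-\xi_i(s_i)\|^2.
\]
The covering numbers of the $T_i$ in their canonical metrics grow polynomially. So $\log\mathfrak n(\delta)\le C\log(1/\delta)$ for small $\delta$, and Dudley's entropy bound \cite{LT91} gives $\omega(\delta)\le C\delta\sqrt{\log(1/\delta)}$. Thus every $\ep\to0$ with $u\ep/\log u\to\infty$ is a scale.

Let $e(u)$ be the absolute value of the relative error in \eqref{eq:common}. Suppose that $u_ne(u_n)/\log u_n\to\infty$ along a sequence $u_n\to\infty$. Take $\ep(u_n)=(e(u_n)u_n^{-1}\log u_n)^{1/2}$, and $\ep(u)=u^{-1/2}$ elsewhere. This is a scale, yet $e(u_n)/\ep(u_n)\to\infty$, which is a contradiction. Hence $e(u)=O(u^{-1}\log u)$.
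\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $\Sigma_*=\left(\begin{smallmatrix}1&R\\R&1\end{smallmatrix}\right)$, and it is attained at any point of maximal cross correlation. We have $\la=\1/(1+R)>0$ and $\kappa_*=(1+R)/\sqrt{\pi(1-R)}$. Apply Theorem \ref{thm:common}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Stationary fields with rough and smooth components}

In this subsection $|\cdot|$ is the Euclidean norm. Let $(X_1,\dots,X_k)$ be a centered, unit-variance, stationary Gaussian field on $\R^N$ with continuous paths. Put $r_{ij}(h)=\E\{X_i(t+h)X_j(t)\}$. Let $T_1,\dots,T_k$ be compact rectangles whose intersection has positive volume. Assume the following.
\begin{itemize}
\item[(a)] $r_{ij}(h)<r_{ij}(0)$ for all $i,j$ and $h\ne0$. The matrix $\Sigma_*=(r_{ij}(0))$ is invertible, and $\la=\Sigma_*^{-1}\1>0$.
\item[(b)] $1-r_{ii}(h)\sim|A_ih|^{\alpha_i}$ as $h\to0$, where $A_i$ is invertible and $0<\alpha_i\le2$.
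\item[(c)] For $i\ne j$, $r_{ij}$ is $C^2$ near the origin, and $\Theta_{ij}=-\nabla^2r_{ij}(0)$ is positive definite.
\end{itemize}
When $\alpha_i=2$, put $\Theta_{ii}=2A_i^TA_i$. Let $L$ be the symmetric matrix of order $N(k-1)$ defined by
\[
v^TLv=\sum_{i<j}\la_i\la_j(v_i-v_j)^T\Theta_{ij}(v_i-v_j),\qquad v=(v_2,\dots,v_k),\quad v_1=0.
\]
Let $\chi_\alpha$ be the centered Gaussian field on $\R^N$ with covariance $|s|^\alpha+|t|^\alpha-|s-t|^\alpha$, and put
\[
H_\alpha=\E\bigg\{\frac{\max_se^{\chi_\alpha(s)-|s|^\alpha}}{\int_{\R^N}e^{\chi_\alpha(s)-|s|^\alpha}ds}\bigg\}.
\]
This is the representation of the Pickands constant due to Dieker and Yakir \cite{DY14}. For general $N$, the identification also follows by comparing the case $k=1$ below with the classical result in \cite{Pit96}. Finally, let
\[
K_i=\begin{cases}H_{\alpha_i}|\det A_i|\,\la_i^{2N/\alpha_i},&\alpha_i<2,\\[2pt]
(2\pi)^{-N/2}\det\big(\la_i\sum_{j=1}^k\la_j\Theta_{ij}\big)^{1/2},&\alpha_i=2.\end{cases}
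\]

\begin{theorem}\label{thm:stat}
Under {\rm(a)--(c)}, as $u\to\infty$,
\[
P(u)\sim{\rm Vol}\Big(\bigcap_{i=1}^kT_i\Big)\,\frac{(2\pi)^{N(k-1)/2}}{(\det L)^{1/2}}\Big(\prod_{i=1}^kK_i\Big)\,u^{\sum_i2N/\alpha_i-N(k-1)}\,\Psi_*(u).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:common} applies, so it suffices to evaluate the expectation in \eqref{eq:laplace}.

\medskip\noindent\textbf{Step 1: change of measure.} Multiply and divide $e^{u\la_iM_i}$ by $\int_{T_i}e^{u\la_iX_i(t_i)}dt_i$. Apply Fubini's theorem and the Cameron--Martin formula, and substitute $t_i=t+v_i/u$ with $v_1=0$. With $\ell_i=u^{-2/\alpha_i}$, this gives
\begin{equation}\label{eq:cm}
\E e^{u\sum_i\la_iM_i-\La u^2/2}=u^{\sum_i2N/\alpha_i-N(k-1)}\iint e^{-Q_u(v)}\,\E\Big\{\prod_i\rho_i\Big\}\,dv\,dt.
\end{equation}
The integral is over those $(t,v)$ for which $t_i\in T_i$ for all $i$, and
\[
Q_u(v)=u^2\sum_{i<j}\la_i\la_j[r_{ij}(0)-r_{ij}(t_i-t_j)],\qquad \rho_i=\frac{\max_se^{W_i(s)}}{\int e^{W_i(s)}ds}.
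\]
Here $s$ ranges over $\ell_i^{-1}(T_i-t_i)$, and $W_i=W_i^0+d_i$, where
\begin{align*}
W_i^0(s)&=u\la_i[X_i(t_i+\ell_is)-X_i(t_i)],\\
d_i(s)&=u^2\la_i\sum_j\la_j[r_{ij}(t_i-t_j+\ell_is)-r_{ij}(t_i-t_j)].
\end{align*}
By (a) and (c), $Q_u(v)\ge c|v|^2$ and $Q_u(v)\to v^TLv/2$.

\medskip\noindent\textbf{Step 2: a uniform bound.} Fix $i$ and write $\alpha=\alpha_i$. By (b), $\|W_i^0(s)-W_i^0(s')\|\le C|s-s'|^{\alpha/2}$ on $\R^N$. By scaling and Kolmogorov's criterion, the H\"older seminorm of order $\alpha/4$ of $W_i^0$ on the ball of radius $2^l$ is $O(2^{l\alpha/4})$ in every $L^b$. Summing over $l$, we see that each moment of
\[
\Xi=\sup_{s\ne s'}\frac{|W_i^0(s)-W_i^0(s')|}{|s-s'|^{\alpha/4}(1+|s|+|s'|)^{\alpha/2}}
\]
is bounded uniformly in $u,t,v$. Conditions (a)--(c) give $d_i(s)\le-c|s|^\alpha+C|v|^2$. Therefore
\begin{equation}\label{eq:tail}
W_i(s)\le\Xi\,(1+|s|)^{3\alpha/4}-c|s|^\alpha+C|v|^2.
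\end{equation}

We claim that, for $|s-s'|\le1$,
\begin{equation}\label{eq:dh}
|d_i(s)-d_i(s')|\le C(1+|v|+|s|)\,|s-s'|^{\alpha/2}.
\end{equation}
The term $j=i$ of $d_i$ is $-\frac12\Var W_i^0(s)$, and it satisfies this bound by the triangle inequality in $L^2$. If $1+|v|+|s|\le cu$, the other terms have gradient $O(1+|v|+|s|)$, by (c) and $u\ell_i\le1$. Otherwise we use $d_i(s)=\Cov(W_i^0(s),u\sum_j\la_jX_j(t_j))$. The Cauchy--Schwarz inequality then gives the bound $Cu|s-s'|^{\alpha/2}$, which implies \eqref{eq:dh}.

Put $\Xi'=2+\Xi+|v|$. Since $W_i(0)=0$, \eqref{eq:tail} shows that a maximum point $s^*$ of $W_i$ satisfies $|s^*|\le(\Xi')^C$. By \eqref{eq:dh} and the definition of $\Xi$, we have $W_i\ge W_i(s^*)-1$ within distance $(\Xi')^{-C}$ of $s^*$, for a larger $C$. The domain is a rectangle with long sides, so it contains a fixed fraction of this ball. Hence $\rho_i\le(\Xi')^C$, and
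\begin{equation}\label{eq:ui}
\E\prod_i\rho_i^2\le C(1+|v|)^C.
\end{equation}

\medskip\noindent\textbf{Step 3: the limit.} A point $t\notin\bigcap_iT_i$ is eventually excluded from \eqref{eq:cm} for each fixed $v$. So fix $v$ and an interior point $t$ of $\bigcap_iT_i$. The means and covariances of $(W_1,\dots,W_k)$ converge, and Step 2 gives tightness on compact sets. By \eqref{eq:tail}, large $|s|$ contribute arbitrarily little to $\rho_i$, uniformly in probability. Thus the $\rho_i$ converge jointly in law to the same functionals of the limit fields on $\R^N$.

If $\alpha_i<2$, then $u\ell_i\to0$, and the terms $j\ne i$ of $d_i$ vanish in the limit. The limit field is $\chi_{\alpha_i}(s')-|s'|^{\alpha_i}$ with $s'=\la_i^{2/\alpha_i}A_is$. It is independent of the other limit fields, because $\Cov(W_i^0(s),W_j^0(\tilde s))=O(u^2\ell_i\ell_j)\to0$ by (c). So the limit of $\rho_i$ has mean $K_i$.

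If $\alpha_i=2$, the limit field is a random linear function minus $\frac12s^T(\la_i\sum_j\la_j\Theta_{ij})s$. The limit of $\rho_i$ is then the constant $K_i$.

By \eqref{eq:ui}, $\E\prod_i\rho_i\to\prod_iK_i$, and dominated convergence applies in \eqref{eq:cm}. Since $\int e^{-v^TLv/2}dv=(2\pi)^{N(k-1)/2}(\det L)^{-1/2}$, the theorem follows.
\end{proof}

For $k=2$ and $\alpha_1,\alpha_2<2$, this agrees with \cite[Theorem 2.1]{ZX17}. For $k=2$, $N=1$ and $\alpha_1=\alpha_2=2$, it agrees with the formula in \cite[Section 8.2]{CX23}. In the mixed case $\alpha_1<2=\alpha_2$, which was left open in \cite{ZX17}, put $R=r_{12}(0)$. Then
\[
P(u)\sim{\rm Vol}(T_1\cap T_2)\,H_{\alpha_1}|\det A_1|\bigg(\frac{\det(\Theta_{12}+\Theta_{22})}{\det\Theta_{12}}\bigg)^{1/2}\Big(\frac u{1+R}\Big)^{2N/\alpha_1}\frac{(1+R)^2\,e^{-u^2/(1+R)}}{2\pi u^2\sqrt{1-R^2}}.
\]

Consider also a multivariate Mat\'ern field \cite{GKS10} with positive cross correlations, invertible $\Sigma_*$ and $\la>0$. Theorem \ref{thm:common} applies for all values of its smoothness parameters $\nu_{ij}$. Theorem \ref{thm:stat} applies, with $\alpha_i=2\min(\nu_{ii},1)$, when $\nu_{ii}\ne1$ for all $i$ and $\nu_{ij}>1$ for $i\ne j$.

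\subsection{Two examples on the assumptions}

Let $\gamma_1,\gamma_2$ be independent standard normal variables.

First, the weights in Theorem \ref{thm:main} cannot in general be constant. Take $X_2=\gamma_2$ and
\[
X_1(t)=(1+t-t^2/4)\gamma_1-(t+t^2/4)\gamma_2,\qquad|t|\le1/4.
\]
For each $t$, some convex combination of $X_1(t)$ and $X_2$ equals $a(\gamma_1+\gamma_2)/2$, where $0<a\le1$ and $a=1$ only at $t=0$. It follows that $\sigma^2=1/2$, that $({\bf H}2)$ holds, and that $\cM$ is the single point $t=0$, where the weights are $(1/2,1/2)$. However, $\Var((X_1(t)+X_2)/2)>1/2$ for $t\ne0$. So these constant weights give the wrong exponential rate.

Second, the positivity of $\la$ in $({\bf H}2)$ cannot simply be dropped. Take single-point parameter sets with $X_1=\gamma_1$ and $X_2=\gamma_1+\gamma_2$. Then $\la=(1,0)^T$ and $Z=\gamma_1$, while $P(u)\sim\frac12\P\{Z\ge u\}$. Such borderline cases are not covered by our results.

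\end{document}
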